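\documentclass[12pt,preprint]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newproof{proof}{Proof}

\begin{document}

\title{On optimality of repetition among maps between Hamming spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $(\alpha,\beta)$-map sends any two $k$-bit strings at distance more than $\alpha k$ to $n$-bit strings at distance
more than $\beta n$. Polyanskiy gave bounds on the pairs $(\alpha,\beta)$ attainable when $n/k\to\rho$, and showed that
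repetition is optimal if $\rho$ is an integer and $\beta>1/2$.

For every $\rho>0$, this paper replaces these bounds by the exact answer on an interval of values of $\beta$: the least
possible $\alpha$ is $1-\frac{\rho}{\lceil\rho\rceil}(1-\beta)$, and it is attained by punctured repetition. For $\rho<1$
this holds for all $\beta>1/2$, by the Borsuk--Ulam theorem. For integer $\rho$ it holds for all $\beta>1/2-c\rho^{-9}$.
Thus repetition stays optimal below the Plotkin point, which the $\theta$-function bound cannot show for $\rho>1$ even
with the exact exponent of Delsarte's program. The proof is via a rigidity theorem: if $\alpha<1/2$ and $\beta$ is close to
$1/2$, then on a large set the map multiplies all distances by the same integer.
\end{abstract}

\begin{keyword}
Error-correcting codes \sep graph homomorphism \sep Borsuk--Ulam theorem \sep Boolean functions \sep forbidden distances
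\end{keyword}

\maketitle

\section{Introduction}

An error-correcting code keeps all pairs of messages far apart. By the Plotkin bound, it cannot do so at positive rate once
the relative distance exceeds $1/2$. This obstruction disappears if we protect only those pairs that were far apart to begin
with. The resulting trade-off was formalized by Polyanskiy~\cite{Pol}. Throughout, $|x-x'|$ is the Hamming distance.

\begin{definition}[\cite{Pol}] Let $\alpha k$ and $\beta n$ be integers. An $(\alpha,\beta;k,n)$-map is a map
$f:\FF_2^k\to\FF_2^n$ such that
$$ |x-x'|>\alpha k \quad\implies\quad |f(x)-f(x')|>\beta n\,. $$
\end{definition}

If $\bar H(n,d)$ denotes the graph on $\FF_2^n$ joining strings at distance more than $d$, such a map is a graph homomorphism
$\bar H(k,\alpha k)\to\bar H(n,\beta n)$. The property survives increasing $\alpha$ or decreasing $\beta$.

For $\beta\in(0,1)$ and $\rho>0$, let $\alpha^*(\beta,\rho)$ be the infimum of those $\alpha$ for which there is a sequence of
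$(\alpha_j,\beta_j;k_j,n_j)$-maps with
$$ k_j\to\infty,\qquad n_j/k_j\to\rho,\qquad \alpha_j\to\alpha,\qquad \beta_j\to\beta\,. $$
Deciding where $\alpha^*=0$ amounts to finding the best rate of binary codes, so a complete description of $\alpha^*$ is out
of reach at present. Our goal is to compute it exactly when $\beta$ is large.

\subsection{On repetition maps}

From now on we write bits as $\pm1$. A \textit{coordinate map} is a map $\varphi:\{\pm1\}^k\to\{\pm1\}^n$ in which each
output is a constant or has the form $\pm x_i$. The \textit{multiplicity} $m_i$ is the number of outputs of the form
$\pm x_i$, so that
$$ \sum_i m_i\le n\,,\qquad |\varphi(x)-\varphi(x')|=\sum_{i:\,x_i\ne x_i'}m_i\,. $$

It is often convenient to count agreements. Put
\begin{equation}\label{eq:ab}
 a=(1-\alpha)k\,,\qquad b=(1-\beta)n\,.
\end{equation}
Then $f$ is an $(\alpha,\beta)$-map when inputs agreeing in at most $a-1$ places have images agreeing in at most $b-1$
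places. Consider the \textit{punctured repetition map}, which repeats each bit $r=\lceil n/k\rceil$ times and keeps $n$ of
the resulting bits. It has this property whenever $b-1\ge r(a-1)$. Taking $n=\lfloor\rho k\rfloor$ we get
\begin{equation}\label{eq:ach}
 \alpha^*(\beta,\rho)\le 1-\frac{\rho}{\lceil\rho\rceil}(1-\beta)\,.
\end{equation}

Section 5.4 of~\cite{Pol} asks whether good maps with large $\beta$ must resemble repetition, and how to reach
$\alpha\approx\beta$ when $\rho$ is not an integer. It also asks what should replace its majority-vote map when $1/\rho$ is
even. We address all three questions. For linear maps, the extreme case $\beta=1$ was classified in~\cite{RP}.

\section{Main results}

Let $h$ be the binary entropy function, in bits. The main theorem of~\cite{Pol} states that $\alpha=\alpha^*(\beta,\rho)$
satisfies
\begin{align}
 R_{Sam}(\alpha)&\le\rho\, R_{LP2}(\beta)\,,\label{eq:old1}\\
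 1-h(\alpha/2)&\le\rho\,(1-h(\beta/2))\,.\label{eq:old2}
\end{align}
Here $R_{Sam}$ and $R_{LP2}$ are the lower bound of~\cite{Sam,NS} and the upper bound of~\cite{MRRW} on the exponent of
Delsarte's linear program. In addition,~\cite[Theorem 3]{Pol} gives
\begin{equation}\label{eq:old3}
 \alpha^*(\beta,\rho)\ge\beta\qquad\mbox{for }\beta>1/2\,.
\end{equation}
For linear maps, a sharper form of~\eqref{eq:old1} appears in~\cite{PS}.

Inequality~\eqref{eq:old1} expresses the monotonicity of Schrijver's $\theta$-function under homomorphisms, so it benefits
from any progress on Delsarte's program. The bound of~\cite{MRRW} was recently improved in~\cite{OAI,AG}, and
Salmon~\cite{Sal} then found the exact exponent $R_D(\delta)$, a continuous positive function on $(0,1/2)$. The final form
of~\eqref{eq:old1} is therefore
\begin{equation}\label{eq:old4}
 R_D(\alpha)\le\rho\,R_D(\beta)\,.
\end{equation}
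To our knowledge,~\eqref{eq:old2}--\eqref{eq:old4} are the best bounds available. They match~\eqref{eq:ach} only if $\rho=1$,
or if $\rho$ is an integer and $\beta\ge1/2$. Our main result is that~\eqref{eq:ach} is tight on an interval for every $\rho$.

\begin{theorem}\label{th:main} For every $\rho>0$ there is $\beta_0(\rho)<1$ such that
\begin{equation}\label{eq:main}
 \alpha^*(\beta,\rho)=1-\frac{\rho}{\lceil\rho\rceil}(1-\beta)\qquad\mbox{for all }\beta\in(\beta_0(\rho),1)\,.
\end{equation}
If $\rho<1$ one can take $\beta_0=1/2$. If $\rho$ is an integer one can take $\beta_0=1/2-c_0\rho^{-9}$, where $c_0>0$ is an
absolute constant.
\end{theorem}

\begin{remark} For $\rho<1$, \eqref{eq:main} is strictly stronger than~\eqref{eq:old2} at every $\beta\in(1/2,1)$, by strict
convexity of $1-h$. For $\rho>1$ and $\beta<1/2$, both~\eqref{eq:old2} and~\eqref{eq:old4} allow some $\alpha<\beta$, by
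continuity. For non-integer $\rho>1$, \eqref{eq:main} is strictly stronger than~\eqref{eq:old3}. See Section~\ref{sec:disc}
for numerical values and for the limits of the range.
\end{remark}

Theorem~\ref{th:main} combines three results about finite lengths. The first concerns maps that reduce the dimension. In the
notation~\eqref{eq:ab}, discarding $k-n$ bits achieves $a=b$, and no map does much better.

\begin{theorem}\label{th:top} If $n<k$ and $1/2\le\beta<1$, then every $(\alpha,\beta;k,n)$-map satisfies
$$ a\le b+\sqrt{b\ln(b+1)}\,. $$
\end{theorem}

The second describes the maps that come close to $\beta=1/2$ with $\alpha<1/2$.

\begin{theorem}\label{th:rigid} There is an absolute constant $c>0$ with the following property. Fix $\rho\ge1$,
$\epsilon\in(0,1]$ and $\alpha_0<1/2$, and let $k$ be sufficiently large. Let $f$ be an $(\alpha,\beta;k,n)$-map with
$$ \rho k/2\le n\le2\rho k\,,\qquad \alpha\le\alpha_0\,,\qquad \beta\ge\tfrac12-c\,\epsilon^8\rho^{-9}\,. $$
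Then there are an integer $r$ with $|r-n/k|\le\epsilon$ and a set $S$ with $|S|\ge2^{(1-\epsilon)k}$ such that $f$ coincides
on $S$ with a coordinate map and
$$ |f(x)-f(x')|=r\,|x-x'|\qquad\forall x,x'\in S\,. $$
\end{theorem}

\begin{remark} Passing to a subset is necessary. For an arbitrary function $\xi:\{\pm1\}^k\to\{\pm1\}$, the map
$x\mapsto(x,\xi(x)x)$ is an $(\alpha,\alpha)$-map for every $\alpha<1/2$.
\end{remark}

For non-integer $\rho$, applying the theorem with $\epsilon=\epsilon_\rho/2$ as below improves~\eqref{eq:old4} as well.

\begin{corollary}\label{th:cor} Let $\rho>1$ be at distance $\epsilon_\rho>0$ from the nearest integer. Then
$\alpha^*(\beta,\rho)\ge1/2$ for all $\beta>1/2-c\,(\epsilon_\rho/2)^8\rho^{-9}$.
\end{corollary}

The third result shows that for $\alpha$ near $1$ punctured repetition is optimal with no error term.

\begin{theorem}\label{th:int} For every integer $r\ge1$ and every $\sigma\in(0,1]$ there is $\epsilon_0>0$ such that, for
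sufficiently large $k$, every $(\alpha,\beta;k,n)$-map with $n\ge(r-1+\sigma)k$ and $2\le a\le\epsilon_0k$ satisfies
$$ b-1\ge r(a-1)\,. $$
\end{theorem}

Section~\ref{sec:large} develops the tools, chiefly a lemma that makes $f$ nearly affine on a large set.
Section~\ref{sec:proofs} proves the theorems. Section~\ref{sec:disc} evaluates the bounds and lists what remains open.

\section{Large subsets of Hamming space}\label{sec:large}

We write $\|\cdot\|$ for the Euclidean norm and $x\circ u$ for the coordinatewise product. On $\{\pm1\}^k$ we have
$\la x,x'\ra=k-2|x-x'|$ and $\|x-x'\|^2=4|x-x'|$. The density of $S\subset\{\pm1\}^k$ is $2^{-k}|S|$. Unless a measure is
specified, $X$ is uniform on $\{\pm1\}^k$. We use the following known facts.
\begin{itemize}
\item (Friedgut--Kalai--Naor~\cite{FKN}, applied to each output.) There is an absolute constant $C_F$ such that for every
$g:\{\pm1\}^k\to\{\pm1\}^n$ and every affine $\ell:\RR^k\to\RR^n$, some coordinate map $\varphi$ satisfies
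\begin{equation}\label{eq:fkn}
 \EE|g(X)-\varphi(X)|\le C_F\,\EE\|g(X)-\ell(X)\|^2\,.
\end{equation}
\item (Frankl--R\"odl~\cite[Theorem 1.10]{FR}.) There is an absolute constant $c_{FR}>0$ such that, for large $k$, every
$S\subset\{\pm1\}^k$ with $|S|\ge2^{(1-c_{FR})k}$ contains a pair at distance exactly $d$, for every even $d\in[k/4,3k/4]$.
\item (Noise stability~\cite[Chapter 2]{OD}.) Call $(X,X')$ a $\theta$-correlated pair if $X$ is uniform and the products
$X_iX_i'$ are i.i.d.\ with mean $\theta$, independently of $X$. Then
\begin{equation}\label{eq:noise}
 \EE\la g(X),g(X')\ra=\sum_{B\subset[k]}\theta^{|B|}\|\hat g(B)\|^2\,,
\end{equation}
where $\hat g(B)\in\RR^n$ are the Fourier coefficients of $g$, and $\sum_B\|\hat g(B)\|^2=n$.
\item (Concentration.) Let $S$ have density at least $e^{-\gamma k}$, and let $\pi_S(x)$ be a point of $S$ nearest to $x$. Then
\begin{equation}\label{eq:blow}
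 \EE|X-\pi_S(X)|\le\sqrt\gamma\,k\,,\qquad \PP\big[|X-\pi_S(X)|>2\sqrt\gamma\,k\big]\le e^{-2\gamma k}\,.
\end{equation}
Indeed, by McDiarmid's inequality~\cite{McD} the distance to $S$ deviates from its mean by $u$ in a given direction with
probability at most $e^{-2u^2/k}$. The lower tail gives the first bound, and the upper tail then gives the second.
\end{itemize}

In the rest of this section $s,t>0$, and $f:\{\pm1\}^k\to\{\pm1\}^n$ satisfies
\begin{equation}\label{eq:st}
 \la x,x'\ra<sk\quad\implies\quad\la f(x),f(x')\ra\le tn\,.
\end{equation}
The key step is the following.

\begin{lemma}\label{th:lin} Fix $s,t,\eta>0$, and let $k\to\infty$ with $n=O(k)$. If $f$ satisfies~\eqref{eq:st}, then there
are a set $S$ of density at least $\exp(-2tn/\eta-o(k))$ and an affine map $\ell:\RR^k\to\RR^n$ such that
$$ \|f(x)-\ell(x)\|^2\le2\eta n\qquad\forall x\in S\,. $$
\end{lemma}

We prove it at the end of the section. First we record two other consequences of~\eqref{eq:st}.

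\begin{lemma}\label{th:transfer} Let $S$ have density at least $e^{-\gamma k}$, and let $g(x)=f(\pi_S(x))$. If $X$ and $X'$ are
each uniform, then
\begin{equation}\label{eq:transfer}
 \EE\la g(X),g(X')\ra\le n\left(t+2e^{-2\gamma k}+\PP\big[\la X,X'\ra>-8\sqrt\gamma\,k\big]\right)\,.
\end{equation}
Moreover, $\|\EE g(X)\|^2\le(t+10\sqrt\gamma)n$ for $k\ge k_0(\gamma)$.
\end{lemma}

\begin{proof} Suppose that $\la x,x'\ra\le-8\sqrt\gamma k$ and that $\pi_S$ moves each of $x,x'$ by at most $2\sqrt\gamma k$.
Then $\la\pi_S(x),\pi_S(x')\ra\le0$, and~\eqref{eq:st} applies. Together with~\eqref{eq:blow} this gives~\eqref{eq:transfer}.

For the second claim we may assume $\theta=9\sqrt\gamma\le1$. Take a $(-\theta)$-correlated pair. By~\eqref{eq:noise}, the left
side of~\eqref{eq:transfer} is at least $\|\EE g(X)\|^2-\theta n$. By Hoeffding's inequality, the probability on the right side
is at most $e^{-\gamma k/2}$. \qed
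\end{proof}

\begin{lemma}\label{th:lowdim} Let $P_W$ be the orthogonal projection onto a subspace $W\subset\RR^n$ with $\dim W\le\gamma k$,
and let $k\ge k_0(4\gamma)$. Then $\|P_Wf(x)\|^2\le(4t+84\sqrt\gamma)n$ outside a set of density at most $e^{-2\gamma k}$.
\end{lemma}

\begin{proof} Put $\lambda^2=(t+21\sqrt\gamma)n$, with $\lambda>0$. For a unit vector $v$, the set $\{x:\la v,f(x)\ra\ge\lambda\}$ has
density less than $e^{-4\gamma k}$. Otherwise Lemma~\ref{th:transfer}, applied to this set, would give
$\lambda^2\le(t+20\sqrt\gamma)n$. The unit sphere of $W$ has a $\frac12$-net of at most $5^{\gamma k}$ points, and
$\|P_Wf(x)\|>2\lambda$ implies $\la v,f(x)\ra\ge\lambda$ for some $v$ in the net. Finally,
$5^{\gamma k}e^{-4\gamma k}\le e^{-2\gamma k}$. \qed
\end{proof}

To prove Lemma~\ref{th:lin} we look for a measure under which $f(X)$ is as biased as possible while $X$ stays unbiased. Drawing
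two independent points from such a measure is the device behind the Elias--Bassalygo bound, cf.~\cite{AG}. Perturbing it
orthogonally to the tight constraints is an idea from discrepancy theory~\cite{LM}, and trading entropy against covariance is
in the spirit of~\cite{Eld}.

\begin{proof}[Lemma~\ref{th:lin}] For a probability measure $\mu$ on $\{\pm1\}^k$ let
$$ D(\mu)=\sum_x\mu(x)\ln(2^k\mu(x))\ge0\,,\qquad C_\mu=\mathbb{E}_\mu XX^T\,. $$
For a symmetric matrix $C$ with eigenvalues $\lambda_l$ let
$$ \psi(C)=\min\{\|C-M\|_F^2:\ M=M^T,\ M\preceq\sqrt k\,I\}=\sum_l(\lambda_l-\sqrt k)_+^2\,, $$
where $\|\cdot\|_F$ is the Frobenius norm. Among all measures with $\mathbb{E}_\mu X=0$, choose $\mu$ to maximize the
continuous function
$$ \Phi(\mu)=\|\mathbb{E}_\mu f(X)\|^2-\eta D(\mu)-\psi(C_\mu)\,, $$
and write $C=C_\mu$. Comparison with the uniform measure gives $\Phi(\mu)\ge0$.

\textit{The maximizer has large entropy.} Since $\psi(C)\le n$, all eigenvalues of $C$ are at most $\sqrt k+\sqrt n$. Also
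$\tr C=k$. Hence, for independent $X,X'\sim\mu$,
$$ \EE\la X,X'\ra^2=\tr C^2\le k(\sqrt k+\sqrt n)\,, $$
and so $\PP[\la X,X'\ra\ge sk]=o(1)$. Now~\eqref{eq:st} gives
$$ \|\mathbb{E}_\mu f(X)\|^2=\EE\la f(X),f(X')\ra\le tn+o(k)\,. $$
From $\Phi(\mu)\ge0$ we conclude that
\begin{equation}\label{eq:D}
 D(\mu)\le tn/\eta+o(k)\,.
\end{equation}

\textit{The second-order condition.} Let $v_1,\ldots,v_q$ be an orthonormal basis of eigenvectors for the eigenvalues of $C$
that are at least $\sqrt k$, and let $P$ project onto their span. Then $q\le\sqrt k$. Define
$$ Z_l(x)=\lfloor k^2\la v_l,x\ra\rfloor\,,\qquad Z=(Z_1,\ldots,Z_q)\,. $$
The map $Z$ takes at most $(2k^{5/2}+2)^{\sqrt k}=e^{o(k)}$ values. Let $\mathcal L\subset L^2(\mu)$ be the space of functions
that are affine in $x$ on each level set of $Z$. It contains $1$, $x_i$ and $Z_l(x)x_i$.

Take any $g\perp\mathcal L$, and denote its $L^2(\mu)$ norm by $\|g\|_\mu$. For small $|\tau|$, the measure
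$\mu_\tau=(1+\tau g)\mu$ is a probability measure with mean zero. Its second moment matrix is $C+\tau\Gamma$, where
$\Gamma=\mathbb{E}_\mu[g(X)XX^T]$. Since $g\perp Z_lx_i$,
$$ |(\Gamma v_l)_i|=\big|\mathbb{E}_\mu\big[g(X)X_i\,(\la v_l,X\ra-k^{-2}Z_l(X))\big]\big|\le k^{-2}\|g\|_\mu\,. $$
Thus $\|\Gamma P\|_F^2\le k^{-2}\|g\|_\mu^2$. Split $\Gamma=\Gamma_0+\Gamma_1$ with $\Gamma_0=(I-P)\Gamma(I-P)$. Then
$\|\Gamma_1\|_F^2\le2\|\Gamma P\|_F^2$.

Let $M$ be obtained from $C$ by truncating its eigenvalues at $\sqrt k$, so that $\psi(C)=\|C-M\|_F^2$. The matrix $M$
commutes with $P$, and on the range of $I-P$ its eigenvalues are strictly less than $\sqrt k$. So
$M+\tau\Gamma_0\preceq\sqrt k\,I$ for small $|\tau|$, and
$$ \psi(C+\tau\Gamma)\le\|C-M+\tau\Gamma_1\|_F^2\,. $$
Averaging over $\pm\tau$ cancels the linear terms in all three parts of $\Phi$, and we obtain
$$ 0\ge\frac{\Phi(\mu_\tau)+\Phi(\mu_{-\tau})}2-\Phi(\mu)\ge
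 \tau^2\Big(\|\mathbb{E}_\mu[gf]\|^2-\frac\eta2\|g\|_\mu^2-2k^{-2}\|g\|_\mu^2\Big)-O(\tau^4)\,. $$
Letting $\tau\to0$ gives, for large $k$,
\begin{equation}\label{eq:second}
 \|\mathbb{E}_\mu[gf]\|^2\le\eta\|g\|_\mu^2\qquad\forall g\perp\mathcal L\,.
\end{equation}

\textit{Conclusion.} Let $G_j$ be the component of the $j$-th output $f_j$ orthogonal to $\mathcal L$. Then
$\mathbb{E}_\mu[G_jf_j]=\|G_j\|_\mu^2$, so~\eqref{eq:second} with $g=G_j$ yields $\|G_j\|_\mu^2\le\eta$. By Markov's inequality,
the set $S_0$ of points in the support of $\mu$ with $\sum_jG_j(x)^2\le2\eta n$ has $\mu(S_0)\ge1/2$. The data-processing
inequality gives
$$ D(\mu)\ge\mu(S_0)\ln\frac{2^k}{|S_0|}-\ln2\,, $$
so $S_0$ has density at least $\frac14e^{-2D(\mu)}$. Let $S$ be the largest intersection of $S_0$ with a level set of $Z$. By
\eqref{eq:D} it has the required density, and $(f_j-G_j)_{j\le n}$ agrees on $S$ with an affine map. \qed
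\end{proof}

\section{Proofs of main results}\label{sec:proofs}

The bounds~\eqref{eq:old2}--\eqref{eq:old4} do not use that the target has only $n$ real coordinates, each equal to $\pm1$. Our
arguments do. Theorem~\ref{th:top} counts dimensions topologically, following the proofs of Kneser's conjecture by
Lov\'asz~\cite{Lov} and B\'ar\'any~\cite{Bar}; see~\cite{Hav,AEMM} for related obstructions.\footnote{Whether topology
restricts homomorphisms between Hamming graphs is asked in a comment in the arXiv source of~\cite{Pol}.}
Theorems~\ref{th:rigid} and~\ref{th:int} first approximate $f$ by a coordinate map. They then remove the error altogether,
by restricting to a set on which the error pattern is constant.

\begin{proof}[Theorem~\ref{th:top}] Assume $a>b$, since otherwise there is nothing to prove. We have $2\le2b\le n<k$. Let
$w_i=(1,i,\ldots,i^{2b})\in\RR^{2b+1}$ for $i\in[k]$. A nonzero vector is orthogonal to at most $2b$ of the $w_i$. By
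compactness there is $\kappa>0$ such that, for every $u$ in the unit sphere $\mathbb S^{2b}$, at most $2b$ indices satisfy
$|\la w_i,u\ra|<\kappa$. Let $z_i(u)$ be $\la w_i,u\ra/\kappa$ truncated to $[-1,1]$. Then $z:\mathbb S^{2b}\to[-1,1]^k$ is
continuous and odd, and $z(u)$ has at most $2b$ coordinates other than $\pm1$.

Let $X_u\in\{\pm1\}^k$ have independent coordinates with means $z_i(u)$. The map $u\mapsto(\EE f_j(X_u))_{j\le2b}$ is a
continuous map from $\mathbb S^{2b}$ to $\RR^{2b}$. By the Borsuk--Ulam theorem it takes the same value at some pair $\pm u$.
Draw $X=X_u$ and $X'=X_{-u}$ independently.

For $j\le2b$, the signs $f_j(X)$ and $f_j(X')$ are independent and identically distributed, so they agree with probability at
least $1/2$. Thus the number $Y$ of agreements among the first $2b$ outputs has $\EE Y\ge b$.

On the other hand, $X_i=X_i'$ with probability $(1-z_i(u)^2)/2$. This is at most $1/2$, and it is zero for all but $2b$
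indices. By Hoeffding's inequality, $X$ and $X'$ agree in at least $a$ places with probability at most $e^{-(a-b)^2/b}$. Outside
this event $Y\le b-1$, and always $Y\le2b$. Hence
$$ b\le\EE Y\le b-1+(b+1)e^{-(a-b)^2/b}\,, $$
which is the claim. \qed
\end{proof}

\begin{proof}[Theorem~\ref{th:rigid}] All constants in $O(\cdot)$ below are absolute. Let $c_1>0$ be a small absolute constant,
and set
$$ \omega=(c_1\epsilon/\rho)^{8/7}\,,\qquad t=\frac{\omega^7}{5\rho}\,,\qquad s=1-2\alpha_0\,,\qquad c=\frac{c_1^8}{10}\,. $$
Then $1-2\beta\le t$, so $f$ satisfies~\eqref{eq:st}. We apply Lemma~\ref{th:lin} with $\eta=\omega$, noting that
$2tn/\omega\le\frac45\omega^6k$. It gives a set $S_1$ of density at least $e^{-\omega^6k}$ and an affine map
$\ell(x)=\ell(0)+Ax$ with $\|f-\ell\|^2\le2\omega n$ on $S_1$.

\textit{Step 1: large singular values.} Put $K=\sqrt\rho/\omega$. Let $U\subset\RR^k$ and $W\subset\RR^n$ be spanned by the right
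and the left singular vectors of $A$ with singular values above $K$. For $y,y'\in S_1$,
$$ K\|P_U(y-y')\|\le\|A(y-y')\|\le2\sqrt n+2\sqrt{2\omega n}\le5\sqrt n\,, $$
so $\|P_U(y-y')\|^2\le50\omega^2k$. Fix $y\in S_1$. Using~\eqref{eq:blow},
$$ \dim W=\dim U\le\EE\|P_U(X-y)\|^2\le2\,\EE\|X-\pi_{S_1}(X)\|^2+100\omega^2k\le108\omega^2k\,. $$
By Lemma~\ref{th:lowdim}, $\|P_Wf(x)\|^2=O(\omega n)$ outside a set of density $e^{-216\omega^2k}$. Removing that set from $S_1$
leaves a set $S_2$ of density at least $e^{-2\omega^6k}$.

\textit{Step 2: approximation by a coordinate map.} Let $\pi=\pi_{S_2}$ and $g(x)=f(\pi(x))$. By~\eqref{eq:blow},
$\EE|X-\pi(X)|=O(\omega^3k)$. We have
$$ g(x)-P_{W^\perp}\ell(x)=P_Wf(\pi(x))+P_{W^\perp}(f-\ell)(\pi(x))+P_{W^\perp}A(\pi(x)-x)\,. $$
The first two terms have squared norm $O(\omega n)$. The operator norm of $P_{W^\perp}A$ is at most $K$, so the third term has
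mean squared norm $O(K^2\omega^3k)=O(\omega n)$. By~\eqref{eq:fkn} there is a coordinate map $\varphi$ with
\begin{equation}\label{eq:close}
 \EE|g(X)-\varphi(X)|=O(\omega n)\,.
\end{equation}

\textit{Step 3: the multiplicities.} Order the inputs so that $m_1\le\cdots\le m_k$. Let $p=\lceil(\frac12+6\omega^3)k\rceil$,
which is at most $2k/3$, and obtain $X'$ from $X$ by flipping the first $p$ coordinates. Then
$\la X,X'\ra\le-12\omega^3k\le-8\sqrt{2\omega^6}\,k$. So~\eqref{eq:transfer} gives $\EE|g(X)-g(X')|\ge n/2-O(\omega n)$, and
by~\eqref{eq:close}
$$ m_1+\cdots+m_p\ge n/2-O(\omega n)\,. $$
Since $m_p\le n/(k-p)\le3n/k$, the sum $\Sigma=\sum_{i\le k/2}m_i$ is also at least $n/2-O(\omega n)$. Let
$r=m_{\lfloor k/2\rfloor+1}$. Then
$$ \sum_i|m_i-r|\le\sum_{i>k/2}m_i-\Sigma\le n-2\Sigma=O(\omega n)\,,\qquad 2\Sigma\le\sum_im_i\le n\,. $$
Hence $m_i=r$ for all but $O(\omega n)$ indices, and $|r-n/k|=O(\omega\rho)=O(c_1\epsilon)$.

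\textit{Step 4: removing the error.} By Markov's inequality, at least half of all $x$ satisfy both
$$ |x-\pi(x)|=O(\omega^3k)\qquad\mbox{and}\qquad|g(x)-\varphi(x)|=O(\omega n)\,. $$
Classify these $x$ according to the vectors $u=x\circ\pi(x)$ and $e=g(x)\circ\varphi(x)$, and the values of those $x_i$ with
$m_i\ne r$. Since $h(y)=O(y^{7/8})$, the binary logarithm of the number of classes is at most
$$ k\,h(O(\omega^3))+n\,h(O(\omega))+O(\omega n)=O(\omega^{7/8}\rho k)=O(c_1\epsilon k)\,. $$
Take the largest class, and let $S$ be its image under $x\mapsto x\circ u=\pi(x)$. For $y\in S$ we have
$f(y)=\varphi(y\circ u)\circ e$. The right side is a coordinate map with the same multiplicities as $\varphi$, and points of $S$
differ only in coordinates of multiplicity $r$. If $c_1$ is small enough, then $|S|\ge2^{(1-\epsilon)k}$ and
$|r-n/k|\le\epsilon$. \qed
\end{proof}

The next proof uses random restrictions to make a noise-stable function nearly affine, as is customary in the analysis of
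Boolean functions, cf.~\cite{KO}.

\begin{proof}[Theorem~\ref{th:int}] Choose an integer $J$ so large that $\omega=C_F/\sqrt J$ satisfies
$$ 4/\sqrt J\le3\sigma/8\,,\qquad \omega\le\sigma/100\,,\qquad r\,h(16\omega/\sigma)\le c_{FR}/2\,, $$
and let $\epsilon_0=\sigma^22^{-J}/(320r)$. Suppose that $b-1<r(a-1)$. Put $\Delta=2(a-1)$ and $\Lambda=2(b-1)$, so that
\begin{equation}\label{eq:small}
 \Lambda<r\Delta\le\sigma^22^{-J}k/160\,.
\end{equation}

If $|x-y|\le\Delta$, pick $z$ within distance $a-1$ of both points. Then $f(x)$ and $f(y)$ are both within distance $b-1$ of
$-f(-z)$, so $|f(x)-f(y)|\le\Lambda$. By the triangle inequality, for all $x,y$,
\begin{equation}\label{eq:lip}
 |f(x)-f(y)|\le\Lambda\big\lceil|x-y|/\Delta\big\rceil\le r(|x-y|+\Delta)\,.
\end{equation}
Also, $f(x)$ and $f(-x)$ agree in at most $b-1$ places, so
\begin{equation}\label{eq:bal}
 \|\EE f(X)\|^2\le\EE\big\|\tfrac12(f(X)+f(-X))\big\|^2\le b-1\le r\Delta\,.
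\end{equation}

\textit{Step 1: a nearly affine restriction.} Consider a restriction of $f$ in which the coordinates outside $T\subset[k]$ are
fixed. Let $V$ be the sum of the variances of its outputs, and let $N$ be its Fourier weight on levels $2$ and above. The
quantity $V$ is twice the mean distance between the images of two independent points. So~\eqref{eq:lip} gives
\begin{equation}\label{eq:V}
 V\le r|T|+2r\Delta\,.
\end{equation}
Now put each coordinate in $T$ independently with probability $\theta$, and fix the others uniformly. By Parseval's identity
(see~\cite[Section 3.3]{OD}), the means of $V$ and $N$ are
$$ V_\theta=\sum_B\PP[B\cap T\ne\emptyset]\,\|\hat f(B)\|^2\,,\qquad N_\theta=\sum_B\PP[|B\cap T|\ge2]\,\|\hat f(B)\|^2\,. $$
Split $T$ at random into two parts, each distributed as $T$ with parameter $\theta/2$. Then
$$ 2V_{\theta/2}-V_\theta=\sum_B\PP[B\mbox{ meets both parts}]\,\|\hat f(B)\|^2\ge N_\theta/2\,. $$
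In terms of $v(\theta)=V_\theta/(\theta k)$, this says that
$$ v(\theta/2)-v(\theta)\ge N_\theta/(2\theta k)\ge0\,. $$
From~\eqref{eq:small}, \eqref{eq:bal} and~\eqref{eq:V} we have $v(1)\ge r-1+7\sigma/8$ and $v(2^{-J})\le r+1$. Therefore some
$\theta\in\{1,\frac12,\ldots,2^{1-J}\}$ has $N_\theta\le4\theta k/J$ and $v(\theta)\ge v(1)$. For this $\theta$,
$$ \EE\big[V-\sqrt J\,N-(r-1+\sigma/4)|T|\big]\ge\sigma\theta k/4\,. $$
Fix a restriction $g$ for which the bracket is at least $\sigma\theta k/4$, and let $p=|T|$. Combining this with~\eqref{eq:V}
and~\eqref{eq:small} gives $\sqrt J\,N+\sigma2^{-J}k/8\le p$. Thus
\begin{equation}\label{eq:restr}
 V\ge(r-1+\sigma/4)p\,,\quad N\le p/\sqrt J\,,\quad p\ge\sigma2^{-J}k/8\,,\quad r\Delta\le\sigma p/20\,.
\end{equation}

\textit{Step 2: many inputs are repeated $r$ times.} Let $Y$ be uniform on $\{\pm1\}^T$. By~\eqref{eq:fkn} there is a coordinate
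map $\varphi$ with $\EE|g(Y)-\varphi(Y)|\le\omega p$. An output with constant $\varphi_j$ has variance at most
$4\PP[g_j\ne\varphi_j]$, and every output has variance at most $1$. So $V\le\sum_im_i+4\omega p$. Let $I=\{i\in T:m_i\ge r\}$.
By~\eqref{eq:restr},
$$ \sum_{i\in I}m_i\ge(\sigma/4-4\omega)p\,. $$
On the other hand, flipping all coordinates of $Y$ in $I$ and using~\eqref{eq:lip} gives
$$ \sum_{i\in I}m_i\le r(|I|+\Delta)+2\omega p\,. $$
It follows that $r|I|\ge\sigma p/8$. In particular $\Delta\le|I|/2$, and $|I|\to\infty$ with $k$.

\textit{Step 3: removing the error.} For each $i\in I$ keep $r$ of the outputs of $\varphi$ that equal $\pm y_i$, and discard all
other outputs. Call the resulting maps $g'$ and $\varphi'$. Fix the coordinates in $T\setminus I$ so that, over the remaining
ones,
$$ \EE|g'-\varphi'|\le\omega p\le(8\omega/\sigma)\,r|I|\,. $$
At least half of the points $y\in\{\pm1\}^I$ have $|g'(y)-\varphi'(y)|\le(16\omega/\sigma)r|I|$. For these points the error
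pattern $g'(y)\circ\varphi'(y)$ takes at most $2^{c_{FR}|I|/2}$ values. So it is constant on a set $S$ with
$|S|\ge2^{(1-c_{FR})|I|}$, and
$$ |g'(y)-g'(y')|=r|y-y'|\qquad\forall y,y'\in S\,. $$
The interval $[|I|/4,3|I|/4]$ contains a multiple $d$ of the even number $\Delta$. By the Frankl--R\"odl theorem, $S$ contains a
pair at distance $d$. For this pair~\eqref{eq:lip} gives $rd\le\Lambda d/\Delta<rd$, a contradiction. \qed
\end{proof}

\begin{proof}[Theorem~\ref{th:main}] By~\eqref{eq:ach}, only the lower bound on $\alpha^*$ is needed. For $\rho<1$ and
$\beta>1/2$, Theorem~\ref{th:top} gives $1-\alpha^*\le\rho(1-\beta)$.

Let $\rho$ be an integer. The range $\beta>1/2$ is covered by~\eqref{eq:old3}. Put $\epsilon=\min(c_{FR},1/3)$ and
$c_0=\min(c\epsilon^8,1/8)$. Suppose that $1/2-c_0\rho^{-9}<\beta\le1/2$ and $\alpha^*<\beta$. Choose $\alpha$ with
$\max(\alpha^*,1/4)<\alpha<\beta$, and take a sequence of maps with $\alpha_j\le\alpha$, $\beta_j\to\beta$ and $n/k\to\rho$. For
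large $j$, Theorem~\ref{th:rigid} applies with $\alpha_0=\alpha$, and its integer $r$ must equal $\rho$. By the Frankl--R\"odl
theorem, the set $S$ contains a pair at even distance $d\in(\alpha k,\alpha k+2]$. Hence $\beta_jn<\rho d\le\rho(\alpha k+2)$. In
the limit $\beta\le\alpha$, a contradiction.

For any other $\rho$, apply Theorem~\ref{th:int} with $r=\lceil\rho\rceil$ and $\sigma=(\rho-r+1)/2$, and let
$\beta_0=1-\epsilon_0r/\rho$. If~\eqref{eq:main} failed for some $\beta>\beta_0$, we could choose $\alpha>\alpha^*$ with
$\rho(1-\beta)/r<1-\alpha<\epsilon_0$. Applied to the corresponding maps, with $a=k-\lceil\alpha k\rceil$, Theorem~\ref{th:int}
would give $\rho(1-\beta)\ge r(1-\alpha)$ in the limit, a contradiction. \qed
\end{proof}

\section{Discussion and open problems}\label{sec:disc}

\subsection{Evaluation}

We revisit the two examples plotted in~\cite{Pol}. For $\rho=1/3$ the comparison is as follows.
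\begin{center}
\begin{tabular}{lccc}
 & $\beta\searrow0.5$ & $\beta=0.75$ & $\beta=0.9$\\ \hline
 lower bound~\eqref{eq:old2} on $\alpha^*$ & $0.707$ & $0.855$ & $0.942$\\
 exact value~\eqref{eq:main} & $0.833$ & $0.917$ & $0.967$
\end{tabular}
\end{center}
The exact value $(2+\beta)/3$ is the one attained by the majority-vote map, which is therefore optimal for $\beta>1/2$. Simply
discarding bits does equally well, and it does so for every $\rho<1$. As $\rho\to0$, the bound~\eqref{eq:old2} allows $1-\alpha$
to be of order $\sqrt\rho$, whereas the truth is $\rho(1-\beta)$.

For $\rho=3$, and indeed for any $\rho>1$, both~\eqref{eq:old1} and~\eqref{eq:old4} behave near $\beta=1/2$ as
$$ \tfrac12-\alpha\le(\sqrt\rho+o(1))(\tfrac12-\beta)\,. $$
This produces a corner at $(1/2,1/2)$. Theorem~\ref{th:main} shows that for integer $\rho$ the true curve has no corner there:
the line $\alpha=\beta$ continues through this point. The constant $c_0$ is small, and we have not tried to compute it.

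\subsection{On non-integer $\rho$}

The question of how to approach $\alpha=\beta$ for non-integer $\rho$ has a negative answer throughout the range $\beta>1/2$.

\begin{proposition} If $\alpha^*(\beta,\rho)=\beta$ for some $\beta\in(1/2,1)$, then $\rho$ is an integer.
\end{proposition}

\begin{proof} Take a sequence of maps with $\alpha_j\to\beta$ and $\beta_j\to\beta$. Let $\theta=2\beta-1$, and let $N$ be the
Fourier weight of $f$ outside level one. For $\theta'\in(\theta,1)$, a $(-\theta')$-correlated pair is at distance more than
$\alpha_jk$ with probability $1-o(1)$. So by~\eqref{eq:noise},
$$ -\theta'n+(\theta'-\theta'^3)N\le-\theta n+o(n)\,. $$
Letting $\theta'\searrow\theta$ shows that $N=o(n)$. By~\eqref{eq:fkn}, $\EE|f(X)-\varphi(X)|=o(n)$ for a coordinate map
$\varphi$, with multiplicities $m_1\le\cdots\le m_k$ after reordering. Flipping the first $p=\alpha_jk+1$ coordinates gives
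$$ \sum_{i\le p}m_i\ge\beta n-o(n)\,,\qquad\mbox{and hence}\qquad\sum_{i>p}m_i\le(1-\beta)n+o(n)\,. $$
The integer $m_p$ lies between the averages of these two groups, so $m_p=\rho+o(1)$. \qed
\end{proof}

In view of Theorem~\ref{th:main}, one might guess that for every $\rho$ some coordinate map is optimal for all $\beta>1/2$. This
is false. Take $\rho=1.1$ and $\alpha=0.8$. In a coordinate map the smallest $0.8k$ multiplicities sum to at most $0.8k$, so such
maps cannot exceed $\beta=0.8/1.1<0.728$. Now cover $\FF_2^k$ by $2^{k(1-h(0.4))+o(k)}$ balls of radius $0.4k$, and label the
balls by distinct words of a code of length $0.1k$ and relative distance $0.19$. Such a code exists by the Gilbert--Varshamov
bound, because $1-h(0.4)<0.1(1-h(0.19))$. Appending to $x$ the label of a ball containing it achieves
$\beta=0.819/1.1>0.744$. In particular, $\beta_0(1.1)$ cannot be $1/2$.

\subsection{On the range of Theorem~\ref{th:main}}

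Outside the ranges treated above we do not determine $\alpha^*$. The following questions seem the most natural.
\begin{itemize}
\item For large integer $\rho$, how far below $1/2$ does repetition stay optimal? We have shown that it does so for a distance of
order at least $\rho^{-9}$. The distance is at most of order $\rho^{-1/2}$, since the Gilbert--Varshamov bound gives
$\alpha^*=0$ once $\rho(1-h(\beta))\ge1$. Matching this order would show that codes of relative distance $1/2-\epsilon$ have rate
$O(\epsilon^2)$, which is beyond Delsarte's bound. Is the answer $\rho^{-1/2+o(1)}$?
\item Does~\eqref{eq:main} hold whenever its right side $\alpha$ satisfies $2(1-\alpha)<\rho-\lceil\rho\rceil+1$? For $\rho<1$ this
is exactly the range of Theorem~\ref{th:top}, and for integer $\rho$ it is the range of~\eqref{eq:old3}. For other $\rho$,
Theorem~\ref{th:int} gives a much shorter interval.
\item For $\rho<1$, does discarding bits remain optimal slightly below $\beta=1/2$? We do not even know whether $\alpha^*$ is
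continuous at that point.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Pol} Y. Polyanskiy, On metric properties of maps between Hamming spaces and related graph homomorphisms, J. Combin.
Theory Ser. A 145 (2017) 227--251; arXiv:1503.02779.
\bibitem{RP} H. Roozbehani, Y. Polyanskiy, Input-output distance properties of good linear codes, Proc. IEEE ISIT, 2018.
\bibitem{Sam} A. Samorodnitsky, On the optimum of Delsarte's linear program, J. Combin. Theory Ser. A 96 (2001) 261--287.
\bibitem{NS} M. Navon, A. Samorodnitsky, On Delsarte's linear programming bounds for binary codes, Proc. IEEE FOCS, 2005.
\bibitem{MRRW} R. McEliece, E. Rodemich, H. Rumsey, L. Welch, New upper bounds on the rate of a code via the
Delsarte--MacWilliams inequalities, IEEE Trans. Inform. Theory 23 (1977) 157--166.
\bibitem{PS} Y. Polyanskiy, A. Samorodnitsky, Improved log-Sobolev inequalities, hypercontractivity and uncertainty principle on
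the hypercube, J. Funct. Anal. 277 (2019); arXiv:1606.07491.
\bibitem{OAI} OpenAI, Ten advances in mathematics and theoretical computer science, Chapter 2, 2026.
\bibitem{AG} O. Alrabiah, V. Guruswami, Binary code rate bounds via classical--quantum channels, arXiv:2608.09347.
\bibitem{Sal} A. Salmon, The rate of the Delsarte bound for binary codes and spheres, arXiv:2610.21263.
\bibitem{FKN} E. Friedgut, G. Kalai, A. Naor, Boolean functions whose Fourier transform is concentrated on the first two levels,
Adv. in Appl. Math. 29 (2002) 427--437.
\bibitem{FR} P. Frankl, V. R\"odl, Forbidden intersections, Trans. Amer. Math. Soc. 300 (1987) 259--286.
\bibitem{OD} R. O'Donnell, Analysis of Boolean Functions, Cambridge University Press, 2014.
\bibitem{McD} C. McDiarmid, On the method of bounded differences, Surveys in Combinatorics, Cambridge University Press, 1989,
148--188.
\bibitem{LM} S. Lovett, R. Meka, Constructive discrepancy minimization by walking on the edges, SIAM J. Comput. 44 (2015)
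1573--1582.
\bibitem{Eld} R. Eldan, Taming correlations through entropy-efficient measure decompositions with applications to mean-field
approximation, Probab. Theory Related Fields 176 (2020) 737--755.
\bibitem{Lov} L. Lov\'asz, Kneser's conjecture, chromatic number, and homotopy, J. Combin. Theory Ser. A 25 (1978) 319--324.
\bibitem{Bar} I. B\'ar\'any, A short proof of Kneser's conjecture, J. Combin. Theory Ser. A 25 (1978) 325--326.
\bibitem{Hav} I. Haviv, Topological bounds on the dimension of orthogonal representations of graphs, arXiv:1811.11488.
\bibitem{AEMM} H. Adams, A. Elchesen, S. Mallick, M. Moy, Anti-Vietoris--Rips metric thickenings and Borsuk graphs,
arXiv:2503.08862.
\bibitem{KO} G. Kindler, R. O'Donnell, Gaussian noise sensitivity and Fourier tails, Proc. IEEE CCC, 2012.
\end{thebibliography}

\end{document}
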